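\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\B}{\mathbb B}
\newcommand{\N}{\mathcal N}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\1}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\fo}{f_{\rm opt}}

\title{A Short Proof of Sharp Hardness for MAX-3-CUT and Quantum MAX-CUT}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Heilman recently proved sharp Unique Games hardness for MAX-3-CUT and for the product state value of Quantum MAX-CUT. His proofs rest on two Gaussian inequalities: the three set Standard Simplex inequality for correlations in $[-1/2,2/5]$, and a sphere-valued Borell inequality. We prove both, with their equality cases, and in a slightly larger range for the second. We use no computer certificates and no regularity theory. Random restrictions reduce the dimension, and the remaining radial estimates follow from Cauchy--Schwarz and a Hardy inequality.
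\end{abstract}
\maketitle

\section{Introduction}

The Goemans--Williamson algorithm \cite{GW} approximates MAX-CUT within a factor $.878\ldots$. Under the Unique Games Conjecture (UGC) this factor is optimal \cite{KKMO,MOO}, and the geometric reason is Borell's inequality \cite{Bor}. Two generalizations of MAX-CUT require generalizations of that inequality, which were proven in the needed ranges by Heilman \cite{H26}. This paper gives simpler proofs. We keep UGC as a hypothesis; a proof of it has been announced in \cite{UG}.

Let $X,Y$ be $\rho$-correlated standard Gaussian vectors in $\R^n$, and let $T_\rho$ be the Ornstein--Uhlenbeck operator. For bounded measurable vector-valued $f,g$, write
\[
\E f=\E f(X),\qquad \ip f{T_\rho g}=\E\, f(X)\cdot g(Y),\qquad \Stab_\rho(f)=\ip f{T_\rho f}.
\]
Functions that agree almost everywhere are identified.

\subsection{MAX-3-CUT}
MAX-3-CUT asks for a $3$-coloring of a graph with as many bichromatic edges as possible. The Frieze--Jerrum algorithm \cite{FJ} has approximation ratio
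\[
\alpha_{\rm FJ}=\tfrac7{12}+\tfrac3{4\pi^2}\arccos^2(-\tfrac14)\approx.836008.
\]
Isaksson and Mossel \cite{IM} reduced its optimality to the Standard Simplex Conjecture. Small correlations were treated in \cite{HT,H23}, and the range below in \cite{H26}.

Let $\Delta\subset\R^3$ be the simplex with vertices $e_1,e_2,e_3$ and center $b$. A \emph{partition} is a measurable $f\colon\R^n\to\{e_1,e_2,e_3\}$. Let $\Theta$ be the partition into three $120$ degree sectors in the first two coordinates, and put
\[
Q_\rho=\Stab_\rho(\Theta)=\tfrac13+\tfrac3{4\pi^2}\big(\arccos^2(-\rho)-\arccos^2(\rho/2)\big).
\]

\begin{theorem}[Standard Simplex Inequality, Three Sets]\label{t:simplex}
Let $f$ be a partition of $\R^n$, $n\ge2$.
\begin{itemize}
\item[(i)] If $-1/2\le\rho<0$, then $\Stab_\rho(f)\ge Q_\rho$.
\item[(ii)] If $0<\rho\le2/5$ and $\E f=b$, then $\Stab_\rho(f)\le Q_\rho$.
\end{itemize}
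Equality holds only if $f=\Theta\circ U$ with $U$ orthogonal.
\end{theorem}

\begin{theorem}[\textbf{Sharp Hardness for MAX-3-CUT}]\label{t:cut}
Under UGC, approximating MAX-3-CUT within $\alpha_{\rm FJ}+\varepsilon$ is NP-hard for every $\varepsilon>0$.
\end{theorem}

Theorem \ref{t:simplex} also gives three candidate Plurality is Stablest in the same range, by \cite[Theorem 1.10]{IM}.

\subsection{Quantum MAX-CUT}
Rank-$k$ MAX-CUT asks for unit vectors $v_i\in\R^k$, one for each vertex, maximizing the sum of $1-v_i\cdot v_j$ over the edges. For $k=3$ this is the product state value of Quantum MAX-CUT. Put
\[
\fo(x)=\frac{(x_1,\dots,x_k)}{|(x_1,\dots,x_k)|},\qquad F_k(\rho)=\Stab_\rho(\fo).
\]
The algorithm of \cite{BOV} has ratio $\alpha_{{\rm BOV},k}=\min_{0\le\sigma\le1}\frac{1+F_k(\sigma)}{1+\sigma}$, and $\alpha_{{\rm BOV},3}\approx.956337$. The next inequality was conjectured in \cite{HNPTW}. It was proven for $k=3$, $\sigma\le1/10$ in \cite{H25}, and for $\sigma\le.5843$ ($k=3$) and $\sigma\le3/5$ ($k\ge4$) in \cite{H26}. Let $\B^k$ be the closed unit ball.

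\begin{theorem}[Sphere-Valued Borell Inequality]\label{t:ball}
Let $n\ge k\ge3$. Let $0<\sigma\le\sqrt{.35}=.5916\ldots$ if $k=3$, and $0<\sigma\le2/3$ if $k\ge4$. Every measurable $f\colon\R^n\to\B^k$ satisfies $\Stab_{-\sigma}(f)\ge F_k(-\sigma)$. If $\E f=0$, then also $\Stab_\sigma(f)\le F_k(\sigma)$. Equality in either holds only if $f=\fo\circ U$ with $U$ orthogonal.
\end{theorem}

\begin{theorem}[\textbf{Sharp Hardness for Product State Quantum MAX-CUT}]\label{t:q}
Under UGC, approximating rank-$k$ MAX-CUT within $\alpha_{{\rm BOV},k}+\varepsilon$ is NP-hard for all $k\ge3$ and $\varepsilon>0$. The factor $\alpha_{{\rm BOV},3}+\varepsilon$ is NP-hard for Quantum MAX-CUT and for its product state value.
\end{theorem}

\subsection{Discussion of the Proofs}
Our outline is that of \cite{H26}: reduce the dimension, estimate on spheres, and bound a radial quadratic form. Averaging over spheres comes from \cite{HNPTW,H25}, and rearranging on circles from \cite{H23}. The bilinear relaxation for negative correlation comes from \cite{HT,H22}. From \cite{H26} we take the idea of a quadratic bound on each pair of circles, its splitting into a sum and a difference, and the passage to odd parts in Theorem \ref{t:ball}. The steps themselves are carried out differently.
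\begin{itemize}
\item The variational dimension reduction theorems of \cite{HT,H22,HNPTW} are replaced by Lemma \ref{l:dim}. As in those works, the mechanism is instability under translations. We penalize the mean and translate at random, so no second variation formula is needed.
\item The three matrix certificates for the sphere-valued inequality, and the comparison between target dimensions, are replaced by one Hardy inequality (Lemma \ref{l:hardy}).
\item The arc inequalities and their first mode corrections are replaced by Lemma \ref{l:arc}. It treats both signs of $\rho$ by writing the kernel as a mixture of indicator functions.
\item A dilation makes the two radii independent. Each power of the correlation then contributes a rank one form, which Cauchy--Schwarz controls (Lemma \ref{l:mom}). This replaces both interval arithmetic computations, and it covers the small correlations that \cite{H26} imports from \cite{H23}.
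\end{itemize}
What remains of the numerics is the table \eqref{e:table} of eight elementary integrals and some arithmetic to four decimal places.

\subsection{Possible Future Work}
We do not enlarge the range in Theorem \ref{t:simplex}, and our estimate has little room at $\rho=-1/2$. Lemma \ref{l:dim} holds for all correlations and any number of sets. Some restriction on the number of sets is necessary for positive correlations, by the counterexamples of \cite{Lu}.

\section{Dimension reduction by random restrictions}

Let $K,L\subset\R^k$ be compact convex sets, $n\ge k$, $0<\sigma<1$ and $C\ge0$. For $f\colon\R^n\to K$ and $g\colon\R^n\to L$, put
\[
\Phi(f,g)=\ip f{T_\sigma g}-C|\E f+\E g|^2 .
\]
Let $\Psi_i(s)=\E f(X)\cdot g(Y)$, where the $i$th coordinates of $X,Y$ have correlation $s$ and the others have correlation $\sigma$.

\begin{lemma}[Dimension reduction]\label{l:dim}
The maximum of $\Phi$ is the same in dimensions $n$ and $k$. For any maximizer $(f,g)$, after a rotation, $\Psi_i'(\sigma)=0$ for all $i>k$. If moreover $f=g$, then $f$ depends only on $x_1,\dots,x_k$.
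\end{lemma}

\begin{proof}
For $\varepsilon\ge0$ put $\Phi_\varepsilon=\Phi-\varepsilon\|f\|_2^2-\varepsilon\|g\|_2^2$. A maximizer $(f,g)$ of $\Phi_\varepsilon$ exists, since the domain is weakly compact and $T_\sigma$ is compact. The matrix $\E[(f+g)(X)X^T]$ has $k$ rows, so after a rotation $\E[(f+g)(X)X_i]=0$ for all $i>k$. Fix such an $i$. Decompose $f=\sum f_j$ and $g=\sum g_j$ by Hermite degree in $x_i$. Then
\[
\Psi_i(s)=\sum_{j\ge0}(s/\sigma)^j\ip{f_j}{T_\sigma g_j}
\]
is analytic on $(-1,1)$.

Define $f^z,g^z$ by substituting $\sqrt{1-t}\,x_i+\sqrt t\,z$ for $x_i$, and average over a standard Gaussian $z$. The squared norms are unchanged on average, and $\ip{f^z}{T_\sigma g^z}$ averages to $\Psi_i(\sigma+t(1-\sigma))$. Also $\E f^z+\E g^z=T_{\sqrt t}\,\phi(z)$, where $\phi=\E[f+g\mid x_i]$ has no linear Hermite term. So the average penalty changes by $O(t^2)$. Maximality gives $\Psi_i'(\sigma)\le0$.

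Next apply noise in the $i$th coordinate. By convexity the pair $(\sum s^jf_j,\sum s^jg_j)$ is admissible for $0<s<1$, and it has the same means. Hence
\[
\Psi_i(\sigma)-\Psi_i(s^2\sigma)\ge\varepsilon(1-s^2)\big(\|f-f_0\|_2^2+\|g-g_0\|_2^2\big).
\]
Letting $s\to1$ shows that $\Psi_i'(\sigma)=0$ and, if $\varepsilon>0$, that $f,g$ do not depend on $x_i$. Letting $\varepsilon\to0$ proves the first assertion. If $f=g$, then $0=\sigma\Psi_i'(\sigma)=\sum j\ip{f_j}{T_\sigma f_j}$ forces $f=f_0$.
\end{proof}

\begin{remark}\label{r:sym}
If $K=L$ and $h=(f+g)/2$, then $\Phi(f,g)\le\Phi(h,h)$, because $T_\sigma$ is positive semidefinite.
\end{remark}

\begin{remark}\label{r:pen}
Let $q,q'$ be nonnegative quadratic forms on bounded functions, and let $\bar z$ be the mean of $z$ for some probability measure. Suppose $q(z)\le\vartheta q'(z)$ whenever $\bar z=0$, where $\vartheta<1$. The triangle inequality gives $\sqrt{q(z)}\le\sqrt{\vartheta q'(z)}+O(|\bar z|)$ for all $z$. So $q(z)\le\vartheta'q'(z)+C|\bar z|^2$ for some $\vartheta'<1$ and $C<\infty$.
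\end{remark}

\section{Part I. The sphere-valued inequality}

Let $k,\sigma$ be as in Theorem \ref{t:ball}. Let $X,Y\in\R^k$ be $\sigma$-correlated, let $R=|X|$ and $S=|Y|$, and let $p(r)\propto r^{k-1}e^{-r^2/2}$ be the density of $R$. Define $\lambda$ by $T_\sigma\fo(x)=\lambda(|x|)\fo(x)$, so that $F_k(\sigma)=\E\lambda(R)$. Put
\[
c=(k+1)(1-\sigma^2)/\sigma^2,\qquad w(r)=\sqrt{r^2+c}.
\]

\begin{lemma}[Angular weight]\label{l:lam}
$\lambda(r)\ge r/w(r)$.
\end{lemma}

\begin{proof}
We have $\lambda(r)=\E[V_1/|V|]$, where $V\sim N(\delta e_1,I_k)$ and $\delta=\sigma r/\sqrt{1-\sigma^2}$. Insert $1/|V|=\sqrt{2/\pi}\int_0^\infty e^{-t^2|V|^2/2}\dd t$, evaluate the Gaussian integral, and put $t=\tan\theta$. Since $e^{-\sin^2\theta}\ge\cos^2\theta$,
\[
\lambda(r)=\sqrt{\tfrac2\pi}\,\delta\int_0^{\pi/2}e^{-\delta^2\sin^2\theta/2}\cos^k\theta\dd\theta\ \ge\ \sqrt{\tfrac2\pi}\,\delta\,J_{k+\delta^2},\qquad J_q=\int_0^{\pi/2}\cos^q\theta\dd\theta .
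\]
Wallis' identity gives $J_q^2\ge J_qJ_{q+1}=\pi/(2q+2)$. Thus $\lambda(r)\ge\delta/\sqrt{\delta^2+k+1}=r/w(r)$.
\end{proof}

\begin{lemma}[Radial bound]\label{l:hardy}
There is $\vartheta<1$ such that every bounded $m$ with $\E m(R)=0$ satisfies $\E\,m(R)\cdot m(S)\le\vartheta\,\E[\lambda(R)|m(R)|^2]$.
\end{lemma}

\begin{proof}
We may take $m$ scalar. Put $W(r)=\int_0^rmp$. The orthonormal radial Laguerre polynomials $\ell_j$ satisfy $T_\sigma\ell_j=\sigma^{2j}\ell_j$ and $\int\ell_i'\ell_j'p=2j\delta_{ij}$. The coefficients of $m$ are $\hat m_j=-\int W\ell_j'$. Since $\sigma^2\le1/2$, we have $\sigma^{2j}\le\sigma^2/j$, and Bessel's inequality gives
\begin{equation}\label{e:bessel}
\E\,m(R)m(S)=\sum_{j\ge1}\sigma^{2j}\hat m_j^2\le2\sigma^2\int_0^\infty\frac{W^2}p .
\end{equation}

We now use the classical ground state substitution. Put $W_0=r^{-2/3}wp$ and
\[
H=\frac r{wp}\,W_0'=(k-\tfrac53)\,r^{-2/3}-r^{4/3}(1-w^{-2}).
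\]
Then $\frac r{wp}W'^2-H\,(W^2/W_0)'=\frac r{wp}(W'-WW_0'/W_0)^2\ge0$. Integrate by parts. The boundary terms vanish, since $W=O(r^k)$ at $0$ and $W=O(p/r)$ at $\infty$. As $1-w^{-2}$ is increasing and at least $1-1/c$, Lemma \ref{l:lam} yields
\begin{equation}\label{e:hardy}
\E[\lambda m^2]\ge\int_0^\infty\frac{-H'}{W_0}W^2\ge\int_0^\infty\frac{D_0+D_1r^2}{rw}\,\frac{W^2}p,
\end{equation}
where $D_0=(6k-10)/9$ and $D_1=\frac43(1-1/c)$. For any $t>0$, the AM--GM inequality gives
\[
2\sigma^2rw\le tr^2+\frac{\sigma^4w^2}t=\frac{(k+1)\sigma^2(1-\sigma^2)}t+\Big(t+\frac{\sigma^4}t\Big)r^2 .
\]
If $k=3$, take $t=1.03$. The two coefficients are at most $.884<D_0$ and $1.149<1.153\le D_1$. If $k\ge4$, take $t=.85$. They are at most $(k+1)/3.4<D_0$ and $1.09<1.12\le D_1$. So $2\sigma^2rw\le\vartheta(D_0+D_1r^2)$ for some $\vartheta<1$. Combine this with \eqref{e:bessel} and \eqref{e:hardy}.
\end{proof}

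\begin{proof}[Proof of Theorem \ref{t:ball}]
First let $n=k$. Let $m(r)$ be the mean of $f$ on the sphere of radius $r$, and put $f_r(\theta)=f(r\theta)-m(r)$ for $\theta\in S^{k-1}$. Condition on $R,S$. By the Funk--Hecke formula, the angular noise operator multiplies spherical harmonics of degree $j$ by $I_{j+k/2-1}(z)/I_{k/2-1}(z)$, where $z=\sigma RS/(1-\sigma^2)$ and $I$ is the modified Bessel function. These numbers are positive and strictly decreasing in $j$. The one with $j=1$, call it $\Lambda$, satisfies $\E[\Lambda\mid R]=\lambda(R)$. Since $\|f_r\|_2^2\le1-|m(r)|^2$,
\begin{align*}
\Stab_\sigma(f)&\le\E\,m(R)\cdot m(S)+\tfrac12\E\big[\Lambda(\|f_R\|_2^2+\|f_S\|_2^2)\big]\\
&\le F_k(\sigma)+\E\,m(R)\cdot m(S)-\E[\lambda(R)|m(R)|^2].
\end{align*}
Lemma \ref{l:hardy} and Remark \ref{r:pen} give $\Stab_\sigma(f)-C|\E f|^2\le F_k(\sigma)$ for some $C$. Equality forces $m=0$, $|f|=1$, and $f_r$ to be one linear map for almost all $r$. That map is then orthogonal. Lemma \ref{l:dim} and Remark \ref{r:sym}, with $K=L=\B^k$, extend the inequality and its equality case to all $n\ge k$.

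Finally, split $f$ into its even and odd parts $f_{\rm e},f_{\rm o}$. The odd part is $\B^k$-valued with mean zero, so
\[
\Stab_{-\sigma}(f)=\Stab_\sigma(f_{\rm e})-\Stab_\sigma(f_{\rm o})\ge-F_k(\sigma)=F_k(-\sigma).
\]
Equality forces $f_{\rm e}=0$ and $\Stab_\sigma(f_{\rm o})=F_k(\sigma)$.
\end{proof}

\section{Quantum MAX-CUT hardness}

\begin{proof}[Proof of Theorem \ref{t:q}]
Let $\sigma_k$ minimize $(1+F_k(\sigma))/(1+\sigma)$. The reductions in \cite[Theorems 11.3 and C.4]{HNPTW} give Theorem \ref{t:q} provided that $\Stab_{-\sigma_k}(f)\ge F_k(-\sigma_k)$ for all $n$ and all $f\colon\R^n\to\B^k$. So it suffices to place $\sigma_k$ in the range of Theorem \ref{t:ball}. It is known that $\sigma_3=.58426\ldots$ \cite{BOV,HNPTW}.

For $k\ge4$ we shorten a computation from \cite{H26}. The series
\[
F_k(\sigma)=g_k\Big(\sigma+\frac{\sigma^3}{2(k+2)}+\cdots\Big),\qquad g_k=\frac{2\,\Gamma(\frac{k+1}2)^2}{k\,\Gamma(\frac k2)^2},
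\]
has nonnegative coefficients \cite{BOV}, and $1-\frac1{2k}<g_k<1$ by the Wallis ratio bounds. The derivative of the quotient has the sign of the increasing function $(1+\sigma)F_k'-F_k-1$. This function is negative at $0$. At $2/3$ it is at least $(1-\frac1{2k})(1+\frac{26}{27(k+2)})-1>0$. Thus $0<\sigma_k<2/3$.
\end{proof}

\section{Part II. An inequality on two circles}

Measure angles in units of $\pi$, so that the circle is $\R/2\mathbb Z$. Let $\theta,\phi$ be independent uniform points on it, at distance $u\in[0,1]$. For $\Delta$-valued functions $F,G$ on the circle and $a\in\R$, put
\[
\mathcal I_a(F,G)=\E\big[e^{a\cos\pi u}F(\theta)\cdot G(\phi)\big].
\]
For $s\in[0,2/3]$ write $c=\cos\pi s\in[-1/2,1]$. Define two probability measures on $[0,2/3]$, and their transforms, by
\[
\mu_A=3s\dd s+\tfrac13\delta_{2/3},\quad \mu_B=2(1-s)\dd s+\tfrac19\delta_{2/3},\quad A(a)=\int e^{ac}\dd\mu_A,\quad B(a)=\int e^{ac}\dd\mu_B .
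\]

\begin{lemma}[Two circle bound]\label{l:arc}
Let $F,G$ have means $b+x$ and $b+y$, and let $a\ne0$. Then
\[
\sgn(a)\big[\mathcal I_a(F,G)-\mathcal I_a(\Theta,\Theta)\big]\le\frac{\sgn(a)}4\big[A(a)|x+y|^2-B(a)|x-y|^2\big].
\]
If $x=y=0$ and equality holds, then $F=G$ is a partition into three equal arcs.
\end{lemma}

\begin{proof}
For $0\le s\le2/3$ put $N_s(F,G)=\E[\1_{u\le s}F(\theta)\cdot G(\phi)]$. We first show that
\begin{equation}\label{e:layer}
4N_s(F,G)-4N_s(\Theta,\Theta)\le\tfrac32s^2|x+y|^2-(2s-s^2)|x-y|^2 .
\end{equation}
Among $[0,1]$-valued functions $F_i,G_i$ with means $p_i,q_i$, the quantity $\E[\1_{u\le s}F_i(\theta)G_i(\phi)]$ is largest for the indicators of the arcs $[-p_i,p_i]$ and $[-q_i,q_i]$. For sets this is the rearrangement inequality on the circle \cite{BT}, and bilinearity extends it to functions. Removing corner triangles from the rectangle $[-p_i,p_i]\times[-q_i,q_i]$ gives
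\[
4N_s(F,G)\le\sum_i\big[\Gamma(p_i+q_i)-\Gamma(|p_i-q_i|)\big],\qquad \Gamma(v)=v^2-(v-s)_+^2+(v-2+s)_+^2,
\]
with equality for $F=G=\Theta$.

For $0\le v\le1$ we have $(v-s)_+\le(1-s)v$, so $\Gamma(v)\ge(2s-s^2)v^2$. This gives the last term of \eqref{e:layer}.

For $0\le v\le2$ put $\hat v=\min(v,2-v)$. Then
\[
\Gamma(v)=2sv-s^2+(s-\hat v)_+^2,\qquad (s-\hat v)_+\le\tfrac32s\,(\tfrac23-\hat v)_+ .
\]
Take $v=p_i+q_i=\frac23+z_i$, where $z=x+y$. Order the coordinates so that $z_1\ge z_2\ge z_3\ge-\frac23$. As $\sum z_i=0$, we have $z_1-\frac23\le-z_2$ and $z_1-z_2\ge-3z_2$. Hence
\[
\sum_i\max(-z_i,\,z_i-\tfrac23,\,0)^2\le z_3^2+2(-z_2)_+^2\le z_3^2+\tfrac13(z_1-z_2)^2=\tfrac23|z|^2 .
\]
So $\sum\Gamma(p_i+q_i)-3\Gamma(\frac23)\le\frac32s^2|z|^2$, which proves \eqref{e:layer}.

Now let $\kappa(u)=e^{a\cos\pi u}$, and replace this kernel by
\[
\kappa(\min(u,\tfrac23))=\kappa(\tfrac23)-\int_0^{2/3}\1_{u\le s}\,\kappa'(s)\dd s .
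\]
This does not decrease $\sgn(a)\mathcal I_a(F,G)$. It leaves $\mathcal I_a(\Theta,\Theta)$ unchanged, since the arcs of $\Theta$ have length $2/3$. The constant term contributes $\kappa(\frac23)\,x\cdot y$ to the difference, and $-\kappa'$ has the sign of $a$. Apply \eqref{e:layer} and integrate by parts:
\[
\kappa(\tfrac23)-\int_0^{2/3}\tfrac32s^2\kappa'\dd s=A(a),\qquad \kappa(\tfrac23)-\int_0^{2/3}(2s-s^2)\kappa'\dd s=B(a).
\]
This proves the inequality.

Suppose $x=y=0$ and equality holds. Then $N_s(F,G)=N_s(\Theta,\Theta)=s-\frac34s^2$ for all $s\le2/3$. Dividing by $s$ and letting $s\to0$ gives $F\cdot G=1$ almost everywhere, so $F=G$ is a partition. Also, replacing the kernel changed nothing, so any two density points of a cell are at distance less than $2/3$. Each cell therefore lies in an arc of length $2/3$, and having that length it equals the arc.
\end{proof}

We will need the moments $\alpha_j=\int c^j\dd\mu_A$, $\beta_j=\int c^j\dd\mu_B$ and $M_j=\int c_+^j\dd\mu_B$. With $\omega=\sqrt3/\pi$, integration by parts gives the following values, rounded to five places:
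\begin{equation}\label{e:table}
\begin{aligned}
\alpha_1&=\omega-\tfrac9{2\pi^2}-\tfrac16\approx-.07128,&\qquad \beta_1&=\tfrac\omega3+\tfrac3{\pi^2}-\tfrac1{18}\approx.43218,\\
\alpha_2&=\tfrac5{12}-\tfrac\omega4-\tfrac9{16\pi^2}\approx.22184,& \beta_2&=\tfrac{17}{36}-\tfrac\omega{12}+\tfrac3{8\pi^2}\approx.46427,\\
\alpha_3&=\tfrac{3\omega}4-\tfrac{27}{8\pi^2}-\tfrac1{24}\approx.02987,& \beta_3&=\tfrac\omega4+\tfrac9{4\pi^2}-\tfrac1{72}\approx.35192,\\
M_1&=\tfrac1\pi+\tfrac2{\pi^2}\approx.52095,& M_2&=\tfrac38+\tfrac1{2\pi^2}\approx.42566.
\end{aligned}
\end{equation}

\section{The radial estimate}\label{s:rad}

Let $0<\sigma\le1/2$, $d=1-\sigma^2$ and $f,g\colon\R^2\to\Delta$. Let $F_r,G_r$ be their restrictions to the circle of radius $\sqrt d\,r$, with means $b+x(r)$ and $b+y(r)$. From now on $R,S$ are \emph{independent}, with density $re^{-r^2/2}$, and $a=\sigma RS$. Dilating both variables by $\sqrt d$ in the joint Gaussian density gives
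\begin{equation}\label{e:dil}
\ip f{T_{\pm\sigma}g}=d\,\E\,\mathcal I_{\pm a}(F_R,G_S),\qquad \E f-b=\bar x,
\end{equation}
where $\bar z=d\,\E[e^{\sigma^2R^2/2}z(R)]$ is a mean for a probability measure. For a function $P(a)$, put
\[
[x,y]_P=\E[P(a)\,x(R)\cdot y(S)],\qquad \N(z)=\E[a|z(R)|^2].
\]
By independence $[z,z]_{a^j}=\sigma^j|\E R^jz(R)|^2\ge0$, and $[z,z]_a\le\N(z)$ by Cauchy--Schwarz. With $Z$ a standard normal variable, define
\[
h_j=\sqrt{1-2\sigma^2}\;d^{-j-1},\qquad t_j=t_j(\sigma)=\sigma^{j-1}\big(\E Z^{2j}-(\E|Z|^j)^2h_j\big).
\]

\begin{lemma}[Moment bound]\label{l:mom}
If $z$ is bounded and $\bar z=0$, then $[z,z]_{a^j}\le t_j\N(z)$ for all $j\ge0$.
\end{lemma}

\begin{proof}
For every $\psi$ we have $\E[\psi(R)/R]=\E R\cdot\E\psi(|Z|)$. So for any $\nu\in\R$,
\[
|\E R^jz|^2=\big|\E(R^j-\nu e^{\sigma^2R^2/2})z\big|^2\le\E\big(|Z|^j-\nu e^{\sigma^2Z^2/2}\big)^2\cdot\E R\cdot\E[R|z|^2].
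\]
Minimize over $\nu$, using $\E|Z|^je^{\sigma^2Z^2/2}=d^{-(j+1)/2}\E|Z|^j$ and $\E e^{\sigma^2Z^2}=(1-2\sigma^2)^{-1/2}$.
\end{proof}

We record two monotonicity facts for $0<\sigma\le1/2$. First, $h_0^2=1-\sigma^4/d^2$, so $t_0/\sigma=\sigma^2/(d^2(1+h_0))$ is increasing. Second,
\begin{equation}\label{e:h}
0\le\frac{\sigma h_j'}{h_j}=2\sigma^2\Big(\frac{j+1}{1-\sigma^2}-\frac1{1-2\sigma^2}\Big)\le\frac{2j}3,\qquad j\ge1.
\end{equation}

For negative correlation, we compare $A(-a)$ and $B(-a)$ with a single power series having nonnegative coefficients. Put $\chi(v)=e^v-1-v$ and
\[
P(a)=\sum_{j\ge0}P_ja^j=1+.0761\,a^2+.1545\,\chi(a/2).
\]

\begin{lemma}[Comparison kernel]\label{l:P}
For all $a\ge0$ and $0<\sigma\le1/2$,
\[
B(-a)\le P(a)-.3198\,a,\qquad A(-a)\ge P(a)+.0712\,a,\qquad \sum_jP_jt_j\le.195 .
\]
\end{lemma}

\begin{proof}
The convex function $(1-e^{-v})/v$ lies above its tangent at $v=5/3$. This gives $e^{-v}\le1-.7844v+.1787v^2$ for $v\ge0$, which we use with $v=ca$ when $c\ge0$. When $-\frac12\le c<0$, the power series gives $e^{-ca}\le1-ca+4c^2\chi(a/2)$. Integrating,
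\[
B(-a)\le1-(\beta_1-.2156M_1)a+.1787M_2\,a^2+4(\beta_2-M_2)\chi(a/2).
\]
The first claim follows from \eqref{e:table}.

For the second, let $\mu=\mu_A-.32\,\delta_{2/3}\ge0$, so that
\[
A(-a)=1-\alpha_1a+.32\,\chi(a/2)+\int\chi(-ca)\dd\mu .
\]
Jensen's inequality gives $\chi(v)=v^2\int_0^1(1-t)e^{tv}\dd t\ge\frac12v^2e^{v/3}$ for all real $v$. Also $\int c^3\dd\mu=\alpha_3+.04$ is less than half of $\int c^2\dd\mu=\alpha_2-.08$. Jensen's inequality for the measure $c^2\dd\mu$ then gives $\int\chi(-ca)\dd\mu\ge.0709\,a^2e^{-a/6}$. Therefore
\[
A(-a)-P(a)+\alpha_1a\ge a^2\big(.0709\,e^{-a/6}+.0206\,e^{a/6}-.0761\big)\ge0,
\]
since $2\sqrt{.0709\times.0206}>.0764$.

For the third, at $\sigma=1/2$ we have $h_j=\frac1{\sqrt2}(\frac43)^{j+1}$, whence
\[
t_0(\tfrac12)<.1144,\qquad t_2(\tfrac12)<.662,\qquad t_3(\tfrac12)/48<.0485 .
\]
Here $t_2=\sigma(3-h_2)$ and $t_3=\sigma^2(15-\frac8\pi h_3)$. By \eqref{e:h}, $t_2'\ge3-\frac73h_2>-1$ and $t_3'\ge2\sigma(15-\frac{16}\pi h_3)>0$. Since $t_0\le.2288\,\sigma$ and $P_2<.0955$,
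\[
t_0+P_2t_2\le.2288\,\sigma+.0955\,(.662+\tfrac12-\sigma)\le.1144+.0955\times.662 .
\]
For $j\ge4$ use $t_j\le2^{1-j}\E Z^{2j}$, which gives
\[
\sum_{j\ge4}\frac{t_j}{2^jj!}\le2\sum_{j\ge4}\binom{2j}j8^{-j}=2\Big(\sqrt2-\frac{177}{128}\Big)<.0629 .
\]
The total is at most $.1144+.0955\times.662+.1545\,(.0485+.0629)<.195$.
\end{proof}

\begin{proposition}[Planar bilinear inequality]\label{p:neg}
For $0<\sigma\le1/2$ there is $C$ such that all $f,g\colon\R^2\to\Delta$ satisfy
\[
\ip f{T_{-\sigma}g}+C|\E f-\E g|^2\ge Q_{-\sigma}.
\]
Equality holds only if $f=g=\Theta\circ U$ with $U$ orthogonal.
\end{proposition}

\begin{proof}
Put $z=(x+y)/2$ and $w=(x-y)/2$. By \eqref{e:dil} and Lemmas \ref{l:arc} and \ref{l:P},
\begin{align*}
\frac{\ip f{T_{-\sigma}g}-Q_{-\sigma}}d
&\ge[x,y]_P+\tfrac14\E\Big[a\big(.0712\,|x(R)+y(S)|^2+.3198\,|x(R)-y(S)|^2\big)\Big]\\
&=[z,z]_P-[w,w]_P+.1955\,(\N(z)+\N(w))-.1243\,([z,z]_a-[w,w]_a)\\
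&\ge.0712\,\N(z)+.1955\,\N(w)-[w,w]_P .
\end{align*}
If $\bar w=0$, Lemmas \ref{l:mom} and \ref{l:P} give $[w,w]_P\le.195\,\N(w)$. In general $2\bar w=\E f-\E g$, so Remark \ref{r:pen} proves the inequality, with a positive multiple of $\N(z)+\N(w)$ to spare. Equality thus forces $x=y=0$, and then equality in Lemma \ref{l:arc} for almost every pair of radii. So almost all $F_r$ and $G_r$ are one and the same partition into three equal arcs.
\end{proof}

\section{MAX-3-CUT hardness}

\begin{proof}[Proof of Theorem \ref{t:simplex}(i)]
Let $\sigma=-\rho$. Apply Lemma \ref{l:dim} to the planar sets $K=\Delta-b$ and $L=-K$. For $\Delta$-valued $f,g$,
\[
\Phi\big(f-b,\ b-g(-\,\cdot\,)\big)=\tfrac13-\ip f{T_{-\sigma}g}-C|\E f-\E g|^2 .
\]
So the inequality of Proposition \ref{p:neg} holds in every dimension. Taking $g=f$ gives $\Stab_\rho(f)\ge Q_\rho$ for all $n$ and all $f\colon\R^n\to\Delta$.

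Now let $f$ be a partition attaining equality. Then $(f-b,\,b-f(-\,\cdot\,))$ maximizes $\Phi$, so after a rotation $\Psi_i'(\sigma)=0$ for $i>2$. By Proposition \ref{p:neg}, it suffices to show that $f$ does not depend on such an $x_i$. Suppose that it does. Regard $f$ as a function on $\R^{n+2}$, where it is still a minimizer. Let $U_\theta$ be the rotation by $\theta$ radians in the $(x_i,x_{n+1})$-plane, and put $f_\theta=f\circ U_\theta$. Then
\begin{equation}\label{e:flat}
\ip{f_{\pm\theta}-f}{T_\rho f}=\Psi_i(\sigma)-\Psi_i(\sigma\cos\theta)=O(\theta^4).
\end{equation}
The integrand on the left is nonnegative almost everywhere, by first order optimality of $f$.

Choose a centered ball $D\subset\R^{n+1}$ in which $\{f_{\pi/2}\ne f\}$ has positive measure. Let $\theta=\pi/(2N)$ with $N\to\infty$. By the union bound there are $j\ne l$ such that $E=D\cap\{f=e_j,\ f_\theta=e_l\}$ has Gaussian measure $\gtrsim\theta$. On $E'=U_\theta E$ we have $f=e_l$ and $f_{-\theta}=e_j$. Put
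\[
h=(e_l-e_j)\big(\1_E\1_{x_{n+2}>0}-\1_{E'}\1_{x_{n+2}<0}\big).
\]
Then $f+h$ is a partition, and $\ip h{T_\rho f}=O(\theta^4)$ by \eqref{e:flat}. The joint density of $\rho$-correlated Gaussians is smooth, positive and rotation invariant on $D\times D$. Hence
\[
\ip{\1_{E'}}{T_\rho\1_{E'}}=\ip{\1_E}{T_\rho\1_E}=:\xi\gtrsim\theta^2,\qquad \ip{\1_E}{T_\rho\1_{E'}}=(1+O(\theta))\,\xi .
\]
Let $p_\pm=\mathbb P(X_{n+2}>0,\ \pm Y_{n+2}>0)$. Since $\rho<0$, we have $p_+<p_-$. Thus
\[
\Stab_\rho(f+h)-\Stab_\rho(f)=O(\theta^4)+4\xi\,(p_+-p_-+O(\theta))<0
\]
for small $\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:cut}]
The reduction in \cite[Theorem 7.1 and Appendix A]{IM} gives the following for each $\rho\in[-1/2,0)$. If all partitions in all dimensions satisfy $\Stab_\rho(f)\ge Q_\rho$, then under UGC it is NP-hard to approximate MAX-3-CUT within $\frac32\frac{1-Q_\rho}{1-\rho}+\varepsilon$. At $\rho=-1/2$ this factor is $\alpha_{\rm FJ}+\varepsilon$.
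\end{proof}

\appendix
\section{Positive correlation}

\begin{proof}[Proof of Theorem \ref{t:simplex}(ii)]
Let $\sigma=\rho\le2/5$ and $f\colon\R^2\to\Delta$, with the notation of Section \ref{s:rad}. Put $\tau_j=(\beta_j+\alpha_j)/2$ and $\gamma_j=(\beta_j-\alpha_j)/2$, so $\tau_0=1$ and $\gamma_0=0$. Expanding $A$ and $B$ in Lemma \ref{l:arc} gives
\begin{equation}\label{e:pos}
\frac{\Stab_\sigma(f)-Q_\sigma}d\le\sum_{j\ge0}\frac1{j!}\Big(\tau_j[x,x]_{a^j}-\gamma_j\E[a^j|x(R)|^2]\Big).
\end{equation}
We claim that
\begin{equation}\label{e:coef}
\tau_j\ge0\quad(j\ge0),\qquad \gamma_j\ge\tfrac8{15}\tau_{j+1}\quad(j\ge2).
\end{equation}
The measure $(\mu_A+\mu_B)/2$ has density at least $1$, and gives mass $7/16$ to $\{c<0\}$. So for odd $j$ we have $2^j\tau_j\ge\int_0^{1/3}2c\dd s-\frac7{16}=\omega-\frac7{16}>0$. For even $j$ the first claim is clear.

Next, $\gamma_j-\frac8{15}\tau_{j+1}=\int c^j\dd\nu$, where
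\[
\nu=\big(1-\tfrac52s-\tfrac4{15}(2+s)\,c\big)\dd s-\tfrac7{135}\delta_{2/3}.
\]
The density has derivative at most $-\frac52+\frac2{15}+\frac{32\pi}{45}<0$, and it changes sign in $(0,\frac13)$. Let $c_0>\frac12$ be the value of $c$ at the sign change. Then $c\ge c_0$ where $\nu$ is positive, and $|c|\le c_0$ where $\nu$ is negative. Hence $\int(c/c_0)^j\dd\nu\ge\int(c/c_0)^2\dd\nu$ for $j\ge2$. By \eqref{e:table}, $\gamma_2>.121$ and $\frac8{15}\tau_3<.102$. This proves \eqref{e:coef}.

For $j\ge3$, Cauchy--Schwarz and $\E R^{j+1}=(j+1)\E R^{j-1}$ give
\[
\frac{[x,x]_{a^j}}{j!}\le\frac{\sigma^j\,\E R^{j+1}\,\E[R^{j-1}|x|^2]}{j!}=\frac{\sigma(j+1)}j\cdot\frac{\E[a^{j-1}|x(R)|^2]}{(j-1)!},
\]
and $\sigma(j+1)/j\le8/15$. By \eqref{e:coef}, the $\tau_j$ term of \eqref{e:pos} is therefore absorbed by the $\gamma_{j-1}$ term for every $j\ge3$. What remains is
\[
[x,x]_{1+\tau_1a+\tau_2a^2/2}-\gamma_1\N(x).
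\]
We have $t_0\le t_0(2/5)<.046$. By \eqref{e:h}, $h_1,h_2\ge1$, so $t_1\le1-2/\pi<.364$ and $t_2\le2\sigma\le.8$. Thus
\[
t_0+\tau_1t_1+\tfrac12\tau_2t_2<.046+.181\times.364+.172\times.8<.25<\gamma_1 .
\]
Lemma \ref{l:mom} and Remark \ref{r:pen} now give $\Stab_\sigma(f)-C|\E f-b|^2\le Q_\sigma$ for some $C$, with a positive multiple of $\N(x)$ to spare. As in Proposition \ref{p:neg}, equality forces $f=\Theta\circ U$. Lemma \ref{l:dim} and Remark \ref{r:sym}, with $K=L=\Delta-b$, extend the inequality and its equality case to all $n\ge2$.
\end{proof}

\end{document}
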